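\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\aut}{aut}

\title{A cellular proof of the Sylow theorems for $\infty$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
The Sylow theorems of Prasma and Schlank concern finite $\infty$-groups, that
is, pointed connected spaces with finite homotopy groups. We show that
existence, uniqueness, factorisation and conjugacy for Sylow maps all come from
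a single construction: ordinary CW approximation, with one correction in each
dimension. The original theorem also asserts that the $\infty$-groupoid of Sylow
maps is discrete. This assertion is false in general. We give a counterexample,
and prove it in exactly the cases in which it holds.
\end{abstract}

\section{Introduction}

A group can be recovered from its pointed classifying space, so an arbitrary
pointed connected space may be regarded as a generalised group, or
\textbf{$\infty$-group}. Call it \textbf{finite} if each of its homotopy groups
is finite, and a \textbf{$p$-$\infty$-group} if each is a finite $p$-group.
Infinitely many of these groups may be non-zero. In \cite{PS}, Prasma and Schlank
carried Sylow theory over to this setting, starting from the following notion.

\begin{defn}
A pointed map $s:\PP\lrar\GG$ between finite $\infty$-groups is a
\textbf{$p$-Sylow map} if it takes $\pi_n\PP$ isomorphically onto a $p$-Sylow
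subgroup of $\pi_n\GG$ for each $n\geq1$. We write $\mathtt{P}_p$ for the
$\infty$-groupoid of $p$-Sylow maps to $\GG$, and $\Syl_p(\pi_1\GG)$ for the set
of $p$-Sylow subgroups of $\pi_1\GG$.
\end{defn}

Their argument first promotes the theory of $k$-invariants to an equivalence of
$\infty$-categories, and then follows an $\infty$-groupoid of factorisations up
the Postnikov tower. They also record a suggestion of Grodal, to obtain Sylow
maps as sections of a $p$-completion. How much of this machinery is needed? We
will see that attaching cells suffices for the following theorem.

\begin{thm}\label{t:syl}
Fix a prime $p$ and a finite $\infty$-group $\GG$.
\begin{enumerate}
\item Taking the image on $\pi_1$ is a bijection
$\pi_0\mathtt{P}_p\lrar\Syl_p(\pi_1\GG)$. Hence $p$-Sylow maps exist, and
$|\pi_0\mathtt{P}_p|\equiv1\pmod p$.
\item Any map from a $p$-$\infty$-group to $\GG$ factors through a $p$-Sylow map.
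\item The $p$-Sylow maps to $\GG$ are all conjugate.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.2]{PS} with one necessary change. There, part (1) says
that $\mathtt{P}_p$ itself is equivalent to the set $\Syl_p(\pi_1\GG)$.
\textbf{That statement is false}: in Example~\ref{e:counter} we have
$\mathtt{P}_2\simeq K(\ZZ/3,1)$. The next theorem settles this remaining clause.
For $n\geq2$, let $A_n$ be the prime-to-$p$ part of the finite abelian group
$\pi_n\GG$.

\begin{thm}\label{t:higher}
Let $s:\PP\lrar\GG$ be a $p$-Sylow map with image $P$ on $\pi_1$. For each
$k\geq1$ there is a bijection
$$\pi_k(\mathtt{P}_p,s)\cong A_{k+1}/(A_{k+1})^P.$$
Consequently, $\mathtt{P}_p$ is equivalent to the set $\Syl_p(\pi_1\GG)$ if and
only if the $p$-Sylow subgroups of $\pi_1\GG$ act trivially on $A_n$ for all
$n\geq2$.
\end{thm}

The idea of the proof of Theorem~\ref{t:syl} is to enlarge a given map
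$W\lrar\GG$ to a Sylow map by attaching cells to $W$. Starting from a point gives
existence. Starting from a $p$-$\infty$-group gives factorisation. Starting from
the wedge of two Sylow maps gives uniqueness, and with it conjugacy.

Two ingredients are shared with \cite{PS}: the ordinary Sylow theorems for
$\pi_1\GG$, and the vanishing of cohomology with coprime coefficients
(Lemma~\ref{l:vanish}), which is also the mechanism behind the Schur--Zassenhaus
theorem. The way the cells are attached is modelled on the usual proof of CW
approximation \cite[\S4.1]{Ha}.

\subsection{Organisation}
Section~\ref{s:pre} fixes conventions and recalls two classical facts.
The construction is carried out in Section~\ref{s:cw}, and Theorem~\ref{t:syl} is
deduced in Section~\ref{s:sylow}. Section~\ref{s:higher}, on which nothing
earlier depends, contains the proof of Theorem~\ref{t:higher} and the
counterexample.

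\section{Preliminaries}\label{s:pre}

We model $\infty$-groups by connected CW complexes with a $0$-cell as base point.
Maps and homotopies are pointed unless we say otherwise, and cohomology is taken
with local coefficients. The prime $p$ and the finite $\infty$-group $\GG$ are
fixed. For $n\geq2$ there is a decomposition of $\pi_1\GG$-modules
$$\pi_n\GG=P_n\oplus A_n,$$
where $P_n$ is the unique $p$-Sylow subgroup.

\subsection{Equivalence and conjugacy}

As in \cite{PS}, $\mathtt{P}_p$ is formed from the $\infty$-category of
$\infty$-groups over $\GG$ by keeping the $p$-Sylow maps and the equivalences
between them. So $s:\PP\lrar\GG$ and $s':\PP'\lrar\GG$ lie in the same component
exactly when $s\simeq s'\varphi$ for an equivalence $\varphi:\PP\lrar\PP'$.

Let $\gamma\in\pi_1\GG$. Dragging the base point around $\gamma$ deforms the
identity of $\GG$, through unpointed maps, into a pointed self-equivalence
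$\psi_\gamma$, which induces conjugation by $\gamma$ on $\pi_1\GG$. This is the
canonical map $\pi_1\GG\lrar\pi_0\aut^h_*\GG$. The maps $s$ and $s'$ are
\textbf{conjugate} if $\psi_\gamma s\simeq s'\varphi$ for some $\gamma$ and some
equivalence $\varphi$.

\subsection{Two classical facts}

\begin{lem}\label{l:vanish}
Let $\HH$ be a $p$-$\infty$-group and $A$ a finite $\pi_1\HH$-module of order
prime to $p$. Then $H^n(\HH;A)=0$ for $n\geq1$.
\end{lem}

\begin{proof}
By Serre's mod-$\mathcal{C}$ Hurewicz theorem \cite{Se}, if the homotopy groups of
a simply connected space are finite $p$-groups, then so are its reduced integral
homology groups. Hence the universal cover satisfies $H^n(\widetilde\HH;A)=0$ for
$n\geq1$. As $|\pi_1\HH|$ is invertible on $A$, averaging cochains gives
$H^n(\HH;A)=H^n(\widetilde\HH;A)^{\pi_1\HH}$.
\end{proof}

The second fact is the basic property of the obstruction cocycle; see \cite{Ol}
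or \cite[VI.5]{Wh}.

\begin{lem}[Eilenberg, Olum]\label{l:obs}
Let $(Q,W)$ be a pair of connected CW complexes, let $n\geq2$, and let $L$ be the
union of $W$ with the $n$-skeleton of $Q$. For a map $g:L\lrar X$, composing $g$
with the attaching maps of the $(n+1)$-cells defines a cocycle
$$c(g)\in C^{n+1}(Q,W;\pi_nX),$$
where $\pi_1Q=\pi_1L$ acts on $\pi_nX$ through $g$. One can change $c(g)$ by any
prescribed coboundary by redefining $g$ on the open $n$-cells of $L\setminus W$.
\end{lem}

\section{CW approximation revisited}\label{s:cw}

In dimension $n$, CW approximation kills a kernel on $\pi_{n-1}$ and then adds
spheres to fill up the image on $\pi_n$. We want the image to be $P_n$, but the
first step may already have made it too large. We therefore insert a correction
between the two steps.

\begin{pro}\label{p:extend}
Let $W$ be a wedge of two $p$-$\infty$-groups, either of which may be a point.
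Let $f:W\lrar\GG$ be a map which sends $\pi_1W$ into a $p$-Sylow subgroup $P_1$
of $\pi_1\GG$. Then $W$ is a subcomplex of a CW complex $\PP$ such that $f$
extends to a $p$-Sylow map $\PP\lrar\GG$ with image $P_1$ on $\pi_1$.
\end{pro}

\begin{proof}
We build complexes $W=K_0\subseteq K_1\subseteq K_2\subseteq\cdots$, with $K_n$
obtained from $K_{n-1}$ by attaching $n$-cells, and successive extensions
$f_n:K_n\lrar\GG$ of $f$, such that
\begin{equation}\tag{$*_n$}
\pi_i(f_n)\text{ has image }P_i\text{ for }1\leq i\leq n,
\text{ and is injective for }i<n.
\end{equation}
Then $\PP=\bigcup_nK_n$ is as required, because $\pi_i\PP=\pi_iK_{i+1}$.

To obtain $K_1$, wedge onto $W$ one circle for each element of $P_1$, and map it
to $\GG$ by that element. Now let $n\geq2$ and assume $(*_{n-1})$.

\medskip\noindent\textit{Killing the kernel.}
Form $L$ by attaching an $n$-cell to $K_{n-1}$ along each element of
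$\ker\pi_{n-1}(f_{n-1})$. Then $f_{n-1}$ extends to a map $g:L\lrar\GG$. The map
$\pi_iK_{n-1}\lrar\pi_iL$ is bijective for $i<n-1$ and onto for $i=n-1$, so
\emph{every} such extension takes $\pi_iL$ isomorphically onto $P_i$ for $i<n$.

\medskip\noindent\textit{Correcting the map.}
We claim that $g$ can be chosen with $g_*(\pi_nL)\subseteq P_n$. Form an
auxiliary complex $Q$ by attaching an $(n+1)$-cell to $L$ along each element of
$\pi_nL$, and then higher cells to kill all higher homotopy groups. The homotopy
groups of $Q$ are $P_1,\dots,P_{n-1},0,0,\dots$, so $Q$ is a $p$-$\infty$-group.
In the exact sequence
$$H^n(W;A_n)\lrar H^{n+1}(Q,W;A_n)\lrar H^{n+1}(Q;A_n)$$
the outer terms vanish, by Lemma~\ref{l:vanish} for $Q$ and for the two wedge
summands of $W$. So the $A_n$-component of the cocycle
$c(g)\in C^{n+1}(Q,W;P_n\oplus A_n)$ is a coboundary. By Lemma~\ref{l:obs} we can
make this component zero by redefining $g$ on the new $n$-cells. Now $g$ sends the
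attaching map of every $(n+1)$-cell of $Q\setminus W$ into $P_n$, which is the
claim.

\medskip\noindent\textit{Filling the image.}
To obtain $K_n$, wedge onto $L$ one $n$-sphere for each element of $P_n$, and
extend $g$ to $f_n$ by these elements. The homotopy groups below degree $n$ do not
change. As a $\pi_1$-module, $\pi_nK_n$ is generated by $\pi_nL$ and the new
spheres, so its image is the submodule $P_n$. This proves $(*_n)$.
\end{proof}

\section{The Sylow theorems}\label{s:sylow}

\begin{proof}[Proof of Theorem~\ref{t:syl}]
(1) Proposition~\ref{p:extend} with $W=*$ shows that every $p$-Sylow subgroup of
$\pi_1\GG$ comes from a $p$-Sylow map. Suppose that two $p$-Sylow maps
$s:\PP\lrar\GG$ and $s':\PP'\lrar\GG$ have the same image on $\pi_1$. By the
proposition, $(s,s'):\PP\vee\PP'\lrar\GG$ extends to a $p$-Sylow map
$s'':\PP''\lrar\GG$. On each homotopy group, $s$, $s'$ and $s''$ are injective and
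have the same image. By Whitehead's theorem, the inclusions
$$\PP\lrar\PP''\longleftarrow\PP'$$
are therefore equivalences over $\GG$. This gives the bijection, and the
congruence is the classical one for $\pi_1\GG$.

(2) If $\HH$ is a $p$-$\infty$-group, a map $\HH\lrar\GG$ sends $\pi_1\HH$ into
some $p$-Sylow subgroup of $\pi_1\GG$. Apply the proposition with $W=\HH$.

(3) Given $p$-Sylow maps $s$ and $s'$, choose $\gamma\in\pi_1\GG$ conjugating the
image of $\pi_1(s)$ to that of $\pi_1(s')$. Then $\psi_\gamma s$ and $s'$ are
$p$-Sylow maps with the same image on $\pi_1$, so they are equivalent by (1).
\end{proof}

\subsection*{A comparison with $p$-completion}
Grodal's suggestion, recorded without details at the end of \cite[\S4]{PS}, starts
from the fact that for nilpotent $\GG$ a Sylow map is a section of
$\GG\lrar\GG^\wedge_p$. To use this in general, one would pass to a covering space
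and identify the homotopy groups of its completion, although that cover need not
be nilpotent. One would then construct a section, and finally compare lifts to get
uniqueness and factorisation. The proof above needs no completion or localisation,
and it makes a single obstruction argument. In particular it never has to
construct a homotopy between two lifts: the diagrams in (1) and (2) commute
strictly.

\section{Automorphisms of Sylow maps}\label{s:higher}

It remains to decide when the components of $\mathtt{P}_p$ are contractible. Since
maps are pointed, the relevant cohomology is relative to the base point. For $\HH$
and $A$ as in Lemma~\ref{l:vanish}, the exact sequence of the pair $(\HH,*)$ gives
\begin{equation}\label{e:rel}
H^1(\HH,*;A)\cong A/A^{\pi_1\HH},\qquad H^j(\HH,*;A)=0\quad(j\geq2).
\end{equation}

We use the classification of sections by their primary difference
\cite[VI.5--6]{Wh}, in the following form. Let $E\lrar B$ be a fibration over a
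pointed connected CW complex, with a pointed section and with connected simple
fibre $F$. If $H^j(B,*;\pi_iF)=0$ for all $i,j\geq2$, then the components of the
space of pointed sections are in bijection with $H^1(B,*;\pi_1F)$.

\begin{proof}[Proof of Theorem~\ref{t:higher}]
Let $F$ be the homotopy fibre of $s$. As $s$ is injective on homotopy groups, the
long exact sequence gives isomorphisms $\pi_iF\cong A_{i+1}$ for $i\geq1$,
equivariant for $\pi_1\PP\cong P$. The action of $\pi_1F$ on these groups factors
through the trivial map $\pi_1F\lrar\pi_1\PP$, so the base component of $F$ is
simple.

Every self-map of $\PP$ over $\GG$ is the identity on homotopy groups, hence an
equivalence. So the loop space of $\mathtt{P}_p$ at $s$ is the space of all pointed
self-maps of $\PP$ over $\GG$. This is the space of pointed sections of the
homotopy pullback
$$\PP\times^h_\GG\PP\lrar\PP,$$
which has fibre $F$; the base point is the diagonal section. Take the fibrewise
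$(k-1)$-fold loop space along the diagonal, and let $E$ be the base component of
the total space. All pointed sections land in $E$, since $\PP$ is connected. Thus
$\pi_k(\mathtt{P}_p,s)$ is the set of components of the space of pointed sections
of $E\lrar\PP$.

Since $E$ is connected and $E\lrar\PP$ has a section, the fibre is connected, so it
is the base component of $\Omega^{k-1}F$. It is simple, and its $i$-th homotopy
group is $A_{i+k}$. By \eqref{e:rel} the classification applies, and yields
$$\pi_k(\mathtt{P}_p,s)\cong H^1(\PP,*;A_{k+1})\cong A_{k+1}/(A_{k+1})^P.$$
So the component of $s$ is contractible if and only if $P$ acts trivially on every
$A_n$. The last assertion now follows from Theorem~\ref{t:syl}(1).
\end{proof}

For instance, $\mathtt{P}_p$ is discrete when $\GG$ is the classifying space of a
finite group, when the higher homotopy groups of $\GG$ are $p$-groups, or when
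$\GG$ is nilpotent. Here is a case in which it is not. We check it directly,
without using Theorem~\ref{t:higher}.

\begin{example}\label{e:counter}
Let $p=2$, let $C=\ZZ/2$ act on $A=\ZZ/3$ by $-1$, and let $\GG=K(A,2)/\!/C$ be
the homotopy quotient. The source of a $2$-Sylow map is equivalent to $BC$, whose
space of pointed self-equivalences is contractible. Hence $\mathtt{P}_2$ is the
space of pointed sections of $\GG\lrar BC$, that is, the homotopy fibre of the
evaluation map
$$K(A,2)^{hC}\lrar K(A,2).$$
The homotopy groups of $K(A,2)^{hC}$ are $\pi_i=H^{2-i}(C;A)$. They all vanish,
because $|A|$ is odd and $A^C=0$. Therefore
$$\mathtt{P}_2\simeq\Omega K(A,2)\simeq K(\ZZ/3,1),$$
whereas $\pi_1\GG=C$ has a single $2$-Sylow subgroup.
\end{example}

\begin{rem}
The discrepancy with \cite{PS} arises at the end of the proof of Proposition~4.8
there. The reduced cohomology of a $p$-$\infty$-group with twisted prime-to-$p$
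coefficients is taken to vanish in all degrees, which misses the group $H^1$ in
\eqref{e:rel}. The space in Example~\ref{e:counter} is taken from
\cite[Example 4.13]{PS}, where it is said to have a contractible $\mathtt{P}_2$ and
a Sylow map which is not normal. As we have seen, its $\mathtt{P}_2$ is connected
but not contractible.
\end{rem}

\end{document}
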